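\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\D}{D}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\seq}[1]{\langle{#1}\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
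\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Undefinability of addition]{Addition is not definable from multiplication and successor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brachymorphism; addable ring; free algebra; weak algorithm; Hessenberg matrix; polynomial identity; Weyl algebra}

\begin{document}

\begin{abstract}
A \emph{brachymorphism} is a map between unital rings that preserves products and commutes with $x\mapsto1+x$.
Wehrung asked whether such maps are always additive.
We show that they are not, and we determine the varieties of rings on which they are.
For an arbitrary field~$\kk$:
\begin{itemize}
\item some brachymorphism $\kk\seq{x,y}\to\kk$ sends $x$ and~$y$ to~$0$ and $x+y$ to~$1$;
\item no formula, even with parameters, defines the addition of $\kk\seq{x,y}$ from multiplication and successor;
\item two $\kk$-algebras can share their multiplication and successor without being elementarily equivalent as rings.
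\end{itemize}
On the other hand, every brachymorphism is additive if its domain is a PI ring, a Weyl algebra over a commutative ring, or the enveloping algebra of a finite-dimensional Lie algebra.
Consequently, addition is definable throughout a variety of rings if and only if the variety satisfies a polynomial identity with coprime coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

This paper answers, in the negative, the question in the title of Wehrung's article~\cite{Weh}.
The counterexamples come from a normal form, which writes every noncommutative polynomial as the determinant of a Hessenberg matrix.

\subsection{The problem}
Rings are associative and unital.
We use the terminology of~\cite{Weh}.
A \emph{brachymorphism} is a map $f\colon R\to S$ of rings satisfying
\[
f(ab)=f(a)f(b)\quad\text{and}\quad f(1+a)=1+f(a)\qquad(a,b\in R)\,.
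\]
A bijective one is a \emph{brachy-isomorphism}.
A pair $(a,b)$ is \emph{summable} if $f(a+b)=f(a)+f(b)$ for all brachymorphisms~$f$ defined on~$R$.
We write $\Add R$ for the set of those~$a$ such that all pairs $(a,b)$ are summable.
Its elements and its subsets are called \emph{addable}.

The main problem of~\cite{Weh} is whether all rings are addable.
Problem~2 of that paper proposes a strong form of failure: a brachymorphism $f\colon\kk\seq{x,y}\to\kk$, for a field~$\kk$, with $f(x)=f(y)=0$ and $f(x+y)=1$.

\subsection{Background}
Julia Robinson~\cite{Rob} defined the addition of positive integers from multiplication and successor.
Rings whose addition is a term in these two operations were studied by Moore and Yaqub~\cite{MY}, among others, and characterized by Komatsu~\cite{Kom}.
For the additivity of multiplicative bijections, with no reference to the successor, see Martindale~\cite{Mar}.

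The closest earlier work is~\cite{Weh} itself, and we know of no later progress on its problems.
It proves addability for many rings, among them commutative, $\pi$-regular, and Engelian rings, rings of $2\times2$ matrices over a commutative ring, and first Weyl algebras of positive characteristic.
The cases of arbitrary rings of $3\times3$ matrices and of Weyl algebras of characteristic zero are left open there.
We shall quote the following results.
\begin{enumerate}[(W1)]
\item Brachymorphisms satisfy $f(na)=nf(a)$ for $n\in\ZZ$, hence $f(1-a)=1-f(a)$ \cite[Lemma~4.1]{Weh}.
\item $\Add R$ is an additive subgroup of~$R$ containing the center and the Jacobson radical \cite[Proposition~4.2, Corollaries~4.7 and~6.3]{Weh}.
\item If $a^n=\sum_{i<n}c_ia^i$ with $n\geq1$ and all $c_i\in\Add R$, then $a\in\Add R$ \cite[Theorem~7.5]{Weh}.
\item If $(a,b)$ is summable in~$R$, then some positive primitive formula $\mathsf{E}(x,y,z)$, written with multiplication, successor, and~$0$, holds in~$R$ at $(a,b,a+b)$ and implies $z=x+y$ in all rings \cite[Lemma~3.4]{Weh}.
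\end{enumerate}

\subsection{Non-addable and addable rings}
Our main result, Theorem~\ref{T:Main}, constructs brachymorphisms on a class of algebras that includes the free ones.
On a free algebra, the values at the irreducible homogeneous polynomials can be prescribed at will, up to the obvious constraint on scalar multiples.
This solves both problems above (Corollary~\ref{C:Exotic}).
It also yields non-additive brachy-automorphisms, which rule out every definition of addition, positive primitive or not (Theorem~\ref{T:Undef}).
Multiplication and successor do not even determine the first-order theory of a ring (Theorem~\ref{T:NonIso}).

Among varieties, containing a free algebra over a field turns out to be the only obstruction.
We prove that all PI rings are addable (Theorem~\ref{T:PI}) and deduce an exact dichotomy (Theorem~\ref{T:Var}).
Finally, we prove that Weyl algebras over all commutative rings are addable (Corollary~\ref{C:Weyl}).

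\section{Hessenberg matrices: products and successors}\label{S:Hess}

We start with a way of writing ring elements in which both of our operations are visible.
It is classical: up to sign, $\D(L)$ below is a quasideterminant~\cite{GGRW}, it generalizes the continuants of~\cite{Cohn06}, and representing polynomials by such matrices goes back to Higman~\cite{Hig}.

\begin{definition}
A matrix $L=(l_{ij})$ of order $n\geq1$ over a ring is \emph{Hessenberg} if $l_{ij}=-1$ for $i=j+1$ and $l_{ij}=0$ for $i>j+1$.
We then put
\begin{equation}\label{Eq:D}
\D(L)=\sum_{0=i_0<i_1<\dots<i_r=n}l_{i_0+1,i_1}\,l_{i_1+1,i_2}\cdots l_{i_{r-1}+1,i_r}\,.
\end{equation}
If $L'$ is also Hessenberg, $L*L'$ denotes the Hessenberg matrix with diagonal blocks $L$, $L'$ and zero upper right block.
Matrix units are denoted by~$E_{ij}$.
\end{definition}

The terms of~\eqref{Eq:D} correspond to the partitions of $\{1,\dots,n\}$ into intervals.
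For instance, if $n=3$ then $\D(L)=l_{11}l_{22}l_{33}+l_{12}l_{33}+l_{11}l_{23}+l_{13}$.

\begin{lemma}\label{L:Hess}
Let $L$, $L'$ be Hessenberg matrices over a ring~$S$, with~$L$ of order~$n$.
\begin{enumerater}
\item $\D(L*L')=\D(L)\D(L')$.
\item $\D(L+sE_{1n})=\D(L)+s$ for all $s\in S$.
\item If $U$ is upper unitriangular, then $ULU^{-1}$ is Hessenberg and $\D(ULU^{-1})=\D(L)$.
\end{enumerater}
\end{lemma}

\begin{proof}
Items (1) and (2) can be read off~\eqref{Eq:D}.
For~(3), the $(r,s)$ entry of $ULU^{-1}$ is the sum of the $U_{ri}l_{ij}(U^{-1})_{js}$ with $r\leq i$ and $j\leq s$.
If $r>s$, a nonzero term requires $i=r=s+1$ and $j=s$, so $ULU^{-1}$ is Hessenberg.

Define $v_1=1$ and $v_{j+1}=\sum_{i\leq j}v_il_{ij}$, so that $v_{n+1}=\D(L)$.
Then $v=(v_1,\dots,v_n)$ is the only row with first entry~$1$ for which the first $n-1$ entries of~$vL$ vanish, and $vL=(0,\dots,0,\D(L))$.
The row $vU^{-1}$ has first entry~$1$, and
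\[
(vU^{-1})(ULU^{-1})=(0,\dots,0,\D(L))\,U^{-1}=(0,\dots,0,\D(L))\,.\qedhere
\]
\end{proof}

\section{A normal form in rigid algebras}\label{S:NF}

The aim of this section is Theorem~\ref{T:NF}, which attaches a unique Hessenberg matrix to every nonscalar element.
From now on~$\kk$ is an arbitrary field.
A reader interested only in free algebras can take $R=G=\kk\seq{X}$ and $\sigma=\mathrm{id}$ throughout; the extra generality is for Section~\ref{S:NonIso}.

\begin{definition}
Let~$R$ be a $\kk$-algebra, filtered by subspaces $\kk=R_0\subseteq R_1\subseteq\cdots$ with union~$R$ and $R_iR_j\subseteq R_{i+j}$.
Put $R_i=0$ for $i<0$, and let $G=\bigoplus_iG_i$, with $G_i=R_i/R_{i-1}$, be the associated graded algebra.
We call~$R$ \emph{rigid} if~$G$ is a domain and, for all nonzero homogeneous $a,b,c,d\in G$,
\begin{equation}\label{Eq:Rigid}
ab=cd\ \text{ and }\ \deg a\geq\deg c\quad\Longrightarrow\quad a\in cG\,.
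\end{equation}
The \emph{leading form} of an element of $R_i\setminus R_{i-1}$ is its class in~$G_i$.
\end{definition}

This is Cohn's $2$-term weak algorithm \cite[Chapter~2]{Cohn06}, for algebras with $R_0=\kk$.
Free algebras, with their usual degree, are rigid.
Indeed, in that case $G_{i+j}=G_i\otimes G_j$.
Given $ab=cd$ as in~\eqref{Eq:Rigid}, apply to the last tensor factor a linear form on~$G_{\deg b}$ that sends~$b$ to~$1$; this gives $a\in cG$.

Let~$R$ be rigid.
An \emph{atom} is a homogeneous element of~$G$ of positive degree that is not a product of two such elements.
Fix a set~$\cP$ of representatives of the atoms modulo~$\kk^\times$.
By~\eqref{Eq:Rigid} and cancellation, each nonzero homogeneous element of~$G$ is uniquely of the form $\lambda p_1\cdots p_n$ with $\lambda\in\kk^\times$, $n\geq0$, and $p_i\in\cP$.
Applying this to the homogeneous components of any $s\in G$, we obtain, for $p,q\in\cP$,
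\begin{equation}\label{Eq:Overlap}
sq\in pG\quad\Longrightarrow\quad s\in pG\,,\ \text{ or else }\ p=q\text{ and }s\in\kk+pG\,.
\end{equation}

\begin{notation}
Fix a linear map $\sigma\colon G\to R$ whose restriction to each~$G_i$ is a section of $R_i\to G_i$.
For all $p,q\in\cP$, fix a graded subspace $N(p,q)$ such that
\[
G=N(p,q)\oplus(pG+Gq)\,.
\]
Note that $\kk\subseteq N(p,q)$.
A \emph{word} is a sequence $\bp=(p_1,\dots,p_n)$ in~$\cP$ with $n\geq1$.
For $1\leq i\leq j\leq n$ we write $d_{ij}=\deg(p_i\cdots p_j)$.
\end{notation}

It is essential that $N(p_i,p_j)$ depends only on the two atoms $p_i$, $p_j$, and not on those between them.

\begin{definition}
A \emph{$\bp$-array} is a family $(e_{ij})_{1\leq i\leq j\leq n}$ with $e_{ij}\in N(p_i,p_j)$.
It is \emph{reduced} if~$e_{ij}$ has zero constant term whenever $j<n$ and $p_i=p_{j+1}$.

A Hessenberg matrix $H=(h_{ij})$ of order~$n$ over~$G$ is \emph{$\bp$-admissible} if $h_{ij}\in N(p_i,p_j)$ and $\deg h_{ij}<d_{ij}$ for all $i\leq j$, with $\deg0=-\infty$.
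It is \emph{$\bp$-reduced} if, in addition, the array $(h_{ij})_{i\leq j}$ is reduced.
\end{definition}

\begin{definition}
An \emph{evaluation}~$\Phi$ in a $\kk$-algebra~$S$ consists of an arbitrary map $\varphi\colon\cP\to S$ and of linear maps $g_{p,q}\colon N(p,q)\to S$ with $g_{p,q}(1)=1$, for $p,q\in\cP$.
For a $\bp$-admissible matrix~$H$ we put
\begin{equation}\label{Eq:Eval}
\Phi(\bp,H)=\D\Bigl(\diag\bigl(\varphi(p_1),\dots,\varphi(p_n)\bigr)+\bigl(g_{p_i,p_j}(h_{ij})\bigr)_{1\leq i,j\leq n}\Bigr)\,.
\end{equation}
The \emph{standard evaluation}~$\Sigma$ is the evaluation in~$R$ for which~$\varphi$ and all~$g_{p,q}$ are restrictions of~$\sigma$.
\end{definition}

\begin{lemma}\label{L:Reduce}
For each $\bp$-admissible matrix~$H$ there is a $\bp$-reduced matrix~$H'$ such that $\Phi(\bp,H')=\Phi(\bp,H)$ for every evaluation~$\Phi$.
\end{lemma}

\begin{proof}
Let $i\leq j<n$ with $p_i=p_{j+1}$, let $c\in\kk$, and put $U=I+cE_{i,j+1}$.
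To pass from~$H$ to $UHU^{-1}$, one adds~$c$ times row $j+1$ to row~$i$, then subtracts~$c$ times column~$i$ from column $j+1$.
So the entry in position $(r,s)$ is modified by scalar multiples of entries~$h_{r's'}$ with
\[
r\leq r'\,,\quad s'\leq s\,,\quad p_{r'}=p_r\,,\quad p_{s'}=p_s\,.
\]
Such entries lie in $N(p_r,p_s)$.
If $r\leq s$, they are scalars or have degree less than $d_{r's'}\leq d_{rs}$.
Hence $UHU^{-1}$ is $\bp$-admissible.

Since $g_{p_{r'},p_{s'}}=g_{p_r,p_s}$ is linear, and since~$U$ commutes with $\diag(\varphi(p_1),\dots,\varphi(p_n))$, replacing~$H$ by $UHU^{-1}$ conjugates the matrix in~\eqref{Eq:Eval} by~$U$.
By Lemma~\ref{L:Hess}(3), $\Phi(\bp,H)$ is unchanged.

In the first~$j$ columns, the only effect of this operation is to replace~$h_{ij}$ by $h_{ij}-c$.
We can therefore remove the forbidden constant terms one at a time, treating the columns from left to right.
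\end{proof}

The next lemma is the linear part of the normal form.
For a $\bp$-array~$e$, put
\[
\theta(e)=\sum_{i\leq j}p_1\cdots p_{i-1}\,e_{ij}\,p_{j+1}\cdots p_n\,.
\]
We say that~$e$ has \emph{weight}~$w$ if $e_{ij}\in G_{d_{ij}-w}$ for all $i\leq j$.

\begin{lemma}\label{L:Linear}\hfill
\begin{enumerater}
\item If $w\geq1$, every element of~$G_{d_{1n}-w}$ is $\theta(e)$ for some $\bp$-array~$e$ of weight~$w$.
\item If~$e$ is a reduced $\bp$-array and $\theta(e)=0$, then $e=0$.
\end{enumerater}
\end{lemma}

\begin{proof}
Both proofs are by induction on~$n$.

(1) Write the given element as $e_{1n}+p_1s+tp_n$, with $e_{1n}\in N(p_1,p_n)$ and with each summand in $G_{d_{1n}-w}$.
If $n=1$, then $s,t\in G_{-w}=0$.
If $n>1$, apply the induction hypothesis to~$s$ and $(p_2,\dots,p_n)$, and also to~$t$ and $(p_1,\dots,p_{n-1})$.
Add the two resulting arrays and put~$e_{1n}$ in position $(1,n)$.

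(2) Define $s_0=0$ and $s_j=s_{j-1}p_j+e_{1j}$ for $1\leq j\leq n$.
Then~$s_n$ is the sum of the terms of~$\theta(e)$ with $i=1$.
The other terms lie in~$p_1G$, so $s_n\in p_1G$.

Suppose that $j\geq1$ and $s_j\in p_1G$.
Then $e_{1j}=s_j-s_{j-1}p_j$ belongs to both $N(p_1,p_j)$ and $p_1G+Gp_j$, so $e_{1j}=0$ and $s_{j-1}p_j\in p_1G$.
We claim that $s_{j-1}\in p_1G$.
By~\eqref{Eq:Overlap}, we need only consider the case where $j\geq2$, $p_1=p_j$, and $s_{j-1}\in\kk+p_1G$.
In that case the constant term of~$s_{j-1}$, which is that of~$e_{1,j-1}$, vanishes because~$e$ is reduced.
This proves the claim.

Descending from $j=n$, we get $e_{1j}=0$ for all~$j$.
If $n>1$, cancel~$p_1$ in $\theta(e)=0$ and apply the induction hypothesis to $(p_2,\dots,p_n)$.
\end{proof}

\begin{lemma}\label{L:Perturb}
Let $H$, $H'$ be $\bp$-admissible and put $m=d_{1n}$.
\begin{enumerater}
\item The leading form of $\Sigma(\bp,H)$ is $p_1\cdots p_n$.
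\item Let $w\geq1$, and suppose that $\deg(h'_{ij}-h_{ij})\leq d_{ij}-w$ for all $i\leq j$.
Let~$e_{ij}$ be the component of degree $d_{ij}-w$ of $h'_{ij}-h_{ij}$.
Then $\Sigma(\bp,H')-\Sigma(\bp,H)$ lies in~$R_{m-w}$, and its class in~$G_{m-w}$ is~$\theta(e)$.
\end{enumerater}
\end{lemma}

\begin{proof}
Let $(l_{ij})$ and $(l'_{ij})$ be the matrices in~\eqref{Eq:Eval} for $\Sigma(\bp,H)$ and $\Sigma(\bp,H')$.
For $i\leq j$, both~$l_{ij}$ and~$l'_{ij}$ lie in~$R_{d_{ij}}$.
Their class in~$G_{d_{ij}}$ is~$p_i$ if $i=j$, and~$0$ otherwise.
Together with~\eqref{Eq:D}, this gives~(1).

For~(2), subtract corresponding terms of~\eqref{Eq:D} and telescope.
We obtain a sum of products $l'\cdots l'\,(l'_{ij}-l_{ij})\,l\cdots l$, one for each partition into intervals with a marked interval $[i,j]$.
The marked factor lies in $R_{d_{ij}-w}$ and has class~$e_{ij}$.
So each product lies in~$R_{m-w}$.
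Its class is zero unless all unmarked intervals are singletons, in which case it is $p_1\cdots p_{i-1}e_{ij}p_{j+1}\cdots p_n$.
\end{proof}

\begin{theorem}\label{T:NF}
Let~$R$ be a rigid algebra.
Every $a\in R\setminus\kk$ can be written in exactly one way as $a=\lambda\,\Sigma(\bp,H)$, where $\lambda\in\kk^\times$, $\bp$ is a word, and~$H$ is $\bp$-reduced.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Perturb}(1), $\lambda p_1\cdots p_n$ must be the leading form of~$a$.
This determines~$\lambda$ and~$\bp$, and we may assume that $\lambda=1$.
Put $m=d_{1n}$.

\emph{Existence.}
For any $\bp$-admissible~$H$ we have $a-\Sigma(\bp,H)\in R_{m-1}$.
Suppose that $a-\Sigma(\bp,H)\in R_{m-w}$ for some $w\geq1$.
By Lemma~\ref{L:Linear}(1), its class in~$G_{m-w}$ is~$\theta(e)$ for an array~$e$ of weight~$w$.
Adding~$e$ to the entries of~$H$ on and above the diagonal gives a $\bp$-admissible matrix~$H'$.
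By Lemma~\ref{L:Perturb}(2), $a-\Sigma(\bp,H')\in R_{m-w-1}$.
After at most~$m$ steps the difference is zero.
Lemma~\ref{L:Reduce} then makes the matrix reduced.

\emph{Uniqueness.}
Let $H\neq H'$ be $\bp$-reduced.
Take the largest~$w$ such that $\deg(h'_{ij}-h_{ij})\leq d_{ij}-w$ for all $i\leq j$; then $w\geq1$.
The array~$e$ of Lemma~\ref{L:Perturb}(2) is nonzero and reduced, so $\theta(e)\neq0$ by Lemma~\ref{L:Linear}(2).
Hence $\Sigma(\bp,H')\neq\Sigma(\bp,H)$.
\end{proof}

\section{From normal forms to non-additive brachymorphisms}\label{S:Main}

We now show that every evaluation defines a brachymorphism (Theorem~\ref{T:Main}), and apply this to free algebras.

\begin{theorem}\label{T:Main}
Let~$R$ be a rigid algebra and let~$\Phi$ be an evaluation in a $\kk$-algebra~$S$.
There is a unique map $f\colon R\to S$ such that
\begin{equation}\label{Eq:f}
f(\lambda)=\lambda\quad\text{and}\quad f\bigl(\lambda\,\Sigma(\bp,H)\bigr)=\lambda\,\Phi(\bp,H)
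\end{equation}
for all $\lambda\in\kk$, all words~$\bp$, and all $\bp$-admissible~$H$.
This map is a brachymorphism, and $f(\sigma(p))=\varphi(p)$ for all $p\in\cP$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:NF}, there is a unique map~$f$ satisfying~\eqref{Eq:f} for all reduced~$H$.
By Lemma~\ref{L:Reduce}, applied to~$\Sigma$ and~$\Phi$ simultaneously, it satisfies~\eqref{Eq:f} for all admissible~$H$.
Taking $\bp=(p)$ and $H=(0)$ gives $f(\sigma(p))=\varphi(p)$.

The two identities defining a brachymorphism are clear when an argument is a scalar.
So let $a=\lambda\Sigma(\bp,H)$ and $b=\mu\Sigma(\bq,K)$, with $\lambda,\mu\in\kk^\times$.
The matrix $H*K$ is admissible for the concatenated word~$\bp\bq$.
By Lemma~\ref{L:Hess}(1), $ab=\lambda\mu\,\Sigma(\bp\bq,H*K)$ and
\[
f(ab)=\lambda\mu\,\Phi(\bp\bq,H*K)=\lambda\mu\,\Phi(\bp,H)\Phi(\bq,K)=f(a)f(b)\,.
\]
The matrix $H'=H+\lambda^{-1}E_{1n}$ is $\bp$-admissible.
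By Lemma~\ref{L:Hess}(2), $1+a=\lambda\Sigma(\bp,H')$ and $f(1+a)=\lambda\Phi(\bp,H')=1+f(a)$.
\end{proof}

In the rest of this section, $X$ is a set containing two distinct letters $x$, $y$.
We take $R=G=\kk\seq{X}$ and $\sigma=\mathrm{id}$.
The element $x^n+y^n$ is an atom for every $n\geq1$, because it is a tensor of rank~$2$ in $G_i\otimes G_{n-i}$ whenever $0<i<n$.
We choose~$\cP$ so that it contains $x$, $y$, and all $x^n+y^n$.

\begin{corollary}\label{C:Exotic}
Every map from~$\cP$ to a $\kk$-algebra~$S$ extends to a brachymorphism $\kk\seq{X}\to S$.
In particular, there is a brachymorphism $f\colon\kk\seq{x,y}\to\kk$ with
\[
f(x)=f(y)=0\quad\text{and}\quad f(x+y)=1\,.
\]
Neither $\kk\seq{x,y}$ nor $\ZZ\seq{x,y}$ is addable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:Main}, letting each~$g_{p,q}$ take the constant term.
For $\ZZ\seq{x,y}$, compose~$f$ with the natural homomorphism to $\kk\seq{x,y}$.
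\end{proof}

\begin{theorem}\label{T:Undef}
For every finite subset~$F$ of~$\kk\seq{X}$, some non-additive brachy-automorphism of~$\kk\seq{X}$ fixes $\kk\cup F$ pointwise.
Hence the addition of~$\kk\seq{X}$ is not first-order definable from multiplication and successor, even with parameters.
\end{theorem}

\begin{proof}
Given $c\colon\cP\to\kk$, consider the evaluation in~$R$ for which $\varphi(p)=p+c(p)$ and all~$g_{p,q}$ are inclusions.
The associated brachymorphism~$\tau_c$ satisfies
\[
\tau_c\bigl(\lambda\Sigma(\bp,H)\bigr)=\lambda\,\Sigma\bigl(\bp,H+\diag(c(p_1),\dots,c(p_n))\bigr)\,.
\]
The matrix on the right is again $\bp$-admissible.
Thus $\tau_c\tau_{c'}=\tau_{c+c'}$ and $\tau_0=\mathrm{id}$, so each~$\tau_c$ is bijective.
Moreover, $\tau_c$ fixes~$a$ if~$c$ vanishes on the atoms occurring in the leading form of~$a$.

Let $n\geq1$ exceed the degrees of the elements of~$F$, and let~$c$ be~$1$ at $x^n+y^n$ and~$0$ elsewhere.
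Then~$\tau_c$ fixes $\kk\cup F\cup\{x^n,y^n\}$ pointwise and sends $x^n+y^n$ to $1+x^n+y^n$.
A relation definable with parameters from~$F$ would be preserved by~$\tau_c$, and the graph of addition is not.
\end{proof}

\begin{example}
Put $z=x+y$, and let~$\tau$ be the above automorphism for $n=1$.
It fixes $x$ and~$y$, and $\tau(z)=1+z$.
The element $xzy+z=xzy+x+y$ is $\Sigma((x,z,y),H)$, where $h_{12}=h_{23}=1$ and the other~$h_{ij}$ with $i\leq j$ vanish.
So $\tau(xzy+z)=x\tau(z)y+x+y$.
The normal form treats one occurrence of~$z$ as an atom and the other as a sum.
This is just what is needed to preserve the relation $1+(xzy+z)z=(1+xz)(1+yz)$.
\end{example}

\begin{corollary}
$\Add\kk\seq{X}=\kk$.
\end{corollary}

\begin{proof}
Scalars are addable by~(W2).
Let $a\notin\kk$ and let $q=x^n+y^n$ with $n>\deg a$.
Use the evaluation in~$R$ whose linear maps are inclusions, with $\varphi(q)=q$ and $\varphi=0$ elsewhere.
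The matrix~$(a)$ is $(q)$-admissible, so $f(q+a)=q+a=f(q)+a$.
But $\deg f(a)<\deg a$ by~\eqref{Eq:D}, so $f(a)\neq a$.
\end{proof}

The next consequence is discussed at the end of~\cite{Weh}, where it is obtained in characteristic zero from an argument of Makar-Limanov~\cite{ML}.
Here the characteristic is arbitrary.

\begin{corollary}
If $u_1av_1+u_2av_2=1$ in $\kk\seq{X}$, then $a\in\kk$.
\end{corollary}

\begin{proof}
Evaluate in~$\kk[t]$, with $\varphi(p)=t$ for all~$p$ and with each~$g_{p,q}$ taking the constant term.
By~\eqref{Eq:D}, the degree of~$f(a)$ is the number of atoms in the leading form of~$a$.
By~(W1), $f(u_1av_1)+f(u_2av_2)=1$.
So~$f(a)$ is a unit of~$\kk[t]$, and that number is zero.
\end{proof}

The field cannot be replaced by~$\ZZ$ in Corollary~\ref{C:Exotic} or Theorem~\ref{T:Undef}, for the following reason.

\begin{proposition}
If the additive group of a ring~$S$ is torsion-free and $\bigcap_{n\geq1}nS=0$, then every brachymorphism~$f$ with values in~$S$ is additive.
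\end{proposition}

\begin{proof}
Let $n\geq1$.
Applying~$f$ to $(1+na)(1+nb)=1+n(a+b+nab)$ and canceling~$n$ gives
\[
f(a+b+nab)=f(a)+f(b)+nf(a)f(b)\,.
\]
For $a=-c$ and $b=c+ne$, the left side lies in~$nS$; so $f(c+ne)\equiv f(c)\pmod{nS}$ for all $c$, $e$.
The displayed equation now yields $f(a+b)\equiv f(a)+f(b)\pmod{nS}$ for all $a$, $b$.
\end{proof}

\section{Different rings with the same multiplication and successor}\label{S:NonIso}

The two additions provided by Theorem~\ref{T:Undef} define isomorphic rings.
In this section we show that the isomorphism type can change as well (Theorem~\ref{T:NonIso}).

\begin{proposition}\label{P:Transfer}
Let $R$, $R'$ be rigid $\kk$-algebras, with primes marking the data attached to~$R'$.
Suppose that there is a degree-preserving bijection $p\mapsto p'$ from~$\cP$ to~$\cP'$ such that $N(p,q)$ and $N'(p',q')$ have equal dimensions in each degree, for all $p,q\in\cP$.
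Then~$R$ and~$R'$ are brachy-isomorphic.
In particular, every rigid algebra is brachy-isomorphic to its associated graded algebra.
\end{proposition}

\begin{proof}
Choose graded linear isomorphisms $\iota_{p,q}\colon N(p,q)\to N'(p',q')$ fixing~$1$.
Applied entrywise, they give a bijection $H\mapsto\iota H$ from the $\bp$-reduced to the $\bp'$-reduced matrices.
The evaluation with $\varphi(p)=\sigma'(p')$ and $g_{p,q}=\sigma'\iota_{p,q}$ defines the brachymorphism $\lambda\Sigma(\bp,H)\mapsto\lambda\Sigma'(\bp',\iota H)$.
It is bijective by Theorem~\ref{T:NF}.
\end{proof}

For a set~$T$, let~$C(T)$ be the $\kk$-algebra generated by~$T$ and the entries of a $4\times3$ matrix $(x_{\alpha l})$ and a $3\times4$ matrix $(y_{l\beta})$, subject to
\[
(x_{\alpha l})(y_{l\beta})=I_4\,.
\]
Let~$G(T)$ be the graded algebra with the same generators, all of degree~$1$, subject to $(x_{\alpha l})(y_{l\beta})=0$.
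Algebras of this kind, and their weak algorithms, go back to Cohn~\cite{Cohn66}.
We give a direct proof of what we need.

\begin{lemma}\label{L:CT}
Filtered by the length of monomials, $C(T)$ is rigid, with associated graded algebra~$G(T)$.
\end{lemma}

\begin{proof}
In both algebras, use the relations to rewrite the monomials $x_{\alpha1}y_{1\beta}$.
These rules have no ambiguities, and they decrease the pair (length, number of letters~$x_{\alpha1}$) lexicographically.
By the Diamond Lemma~\cite{Ber}, the monomials with no factor $x_{\alpha1}y_{1\beta}$ form a basis of each algebra.
Hence $G=G(T)$ is the associated graded algebra of~$C(T)$.

On nonempty monomials, let~$\partial_{\alpha l}$ delete the last letter if it is~$x_{\alpha l}$, and give~$0$ otherwise.
No monomial in the relations ends with a letter~$x_{\alpha l}$, so~$\partial_{\alpha l}$ induces a left $G$-linear map $\bigoplus_{i\geq1}G_i\to G$.

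Let $i,j\geq1$, and let~$c$ be zero or homogeneous of degree less than~$i$.
If $\sum g_{\alpha l}x_{\alpha l}=cu$ with all $g_{\alpha l}\in G_{i-1}$ and~$u$ homogeneous of positive degree, then $g_{\alpha l}=c\,\partial_{\alpha l}(u)$.
So the first of the two maps
\begin{align*}
\bigl((G/cG)_{i-1}\bigr)^{12}&\to(G/cG)_i\,,&(g_{\alpha l})&\mapsto\textstyle\sum g_{\alpha l}x_{\alpha l}\,,\\
(G_{j-1})^{12}&\to G_j\,,&(h_{l\beta})&\mapsto\textstyle\sum y_{l\beta}h_{l\beta}
\end{align*}
is injective.
The second is injective by the left-right symmetric argument.

Since the relations are quadratic, the kernel~$K$ of the product $G_i\otimes G_j\to G_{i+j}$ is spanned by the tensors $\sum_{l=1}^3gx_{\alpha l}\otimes y_{l\beta}h$.
Under the two injections above, the image in $(G/cG)_i\otimes G_j$ of an element of~$K$ therefore comes from a block sum of three copies of one tensor, indexed by $l=1,2,3$.
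Thus \emph{the rank of this image is a multiple of~$3$}.

Taking $c=0$, we see that~$K$ contains no tensor of rank~$1$ or~$2$.
In particular, $G$ is a domain.
Now let $ab=cd$ as in~\eqref{Eq:Rigid}, with $a\in G_i$ and $b\in G_j$.
We may assume that~$b$ and~$c$ are not scalars.
If $\deg c=i$, then $a\otimes b-c\otimes d$ lies in~$K$, so it is zero and $a\in\kk c$.
If $\deg c<i$, write $d=\sum_su_sv_s$ with $u_s\in G_{i-\deg c}$ and $v_s\in G_j$.
Then $a\otimes b-\sum_scu_s\otimes v_s$ lies in~$K$.
Its image $(a+cG)\otimes b$ has rank at most~$1$, so it is zero and $a\in cG$.
\end{proof}

\begin{theorem}\label{T:NonIso}
Each of the following pairs consists of two brachy-isomorphic domains that are not elementarily equivalent as rings:
\begin{enumerater}
\item the finitely presented algebras $C(\varnothing)$ and $G(\varnothing)$;
\item $C(T)$ and the free algebra $\kk\seq{T}$, for countably infinite~$T$.
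\end{enumerater}
\end{theorem}

\begin{proof}
Over~$C(T)$, the matrix~$I_4$ is the product of a $4\times3$ and a $3\times4$ matrix.
This first-order statement fails in $G(\varnothing)$ and in~$\kk\seq{T}$, which have homomorphisms to~$\kk$.

The brachy-isomorphism in~(1) is given by Lemma~\ref{L:CT} and Proposition~\ref{P:Transfer}.
For~(2), let~$G$ be either $G(T)$ or~$\kk\seq{T}$.
By the same proposition, it suffices to check that in each degree $e\geq1$ the set~$\cP$ has $\max(|\kk|,\aleph_0)$ elements and each $N(p,q)$ has dimension~$\aleph_0$.
The upper bounds hold because~$G$ has countable dimension.
For distinct $s,t\in T$ and $\lambda\in\kk^\times$, the element $s^e+\lambda t^e$ is an atom of~$\kk\seq{T}$.
It is also an atom of~$G$, since~$G$ has a graded retraction onto~$\kk\seq{T}$.
This gives enough atoms.
Finally, $p$ and~$q$ involve only finitely many letters.
Sending those letters and all generators outside~$T$ to~$0$ kills $pG+Gq$ and maps~$G_e$ onto an infinite-dimensional space.
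\end{proof}

\section{Addable ideals, PI rings, and varieties}\label{S:PI}

We turn to positive results.
This section leads to the description of all varieties of addable rings (Theorem~\ref{T:Var}).
For a brachymorphism~$f$, we write
\[
\delta(a,b)=f(a)+f(b)-f(a+b)\,.
\]
The first step extends \cite[Corollary~8.9]{Weh}, in which $R/I$ is commutative.

\begin{theorem}\label{T:Ext}
Let~$I$ be a two-sided ideal of a ring~$R$, with $I\subseteq\Add R$.
If $a+I$ is addable in~$R/I$, then~$a$ is addable in~$R$.
\end{theorem}

\begin{proof}
Let $f\colon R\to S$ be a brachymorphism.
We may assume that~$S$ is generated, as an additive group, by the values of~$f$.
We have
\[
f(c)\delta(u,v)=\delta(cu,cv)\quad\text{and}\quad\delta(u,v)f(c)=\delta(uc,vc)\,.
\]
So the additive subgroup~$M$ generated by all $\delta(u,v)$ is an ideal of~$S$, and $f(i)M=Mf(i)=0$ for all $i\in I$.
Since~$f$ is a ring homomorphism modulo~$M$, the set
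\[
B=\{(r,s)\in R\times S\mid s-f(r)\in M\}
\]
is a subring of $R\times S$.
Its additive subgroup $\Gamma=\{(i,f(i))\mid i\in I\}$ is an ideal, because $(r,f(r)+m)(i,f(i))=(ri,f(ri))$ for $m\in M$, and likewise on the other side.

As the elements of~$I$ are addable, $r+I\mapsto(r,f(r))+\Gamma$ is a well-defined map $R/I\to B/\Gamma$.
It is a brachymorphism.
Since $a+I$ is addable, $(0,\delta(a,b))\in\Gamma$ for every $b\in R$.
This means that $\delta(a,b)=f(0)=0$.
\end{proof}

By a \emph{PI ring} we mean a ring satisfying a polynomial identity whose coefficients are integers with greatest common divisor~$1$.
We use two classical theorems; see~\cite{Jac75} and \cite[Sections~1.4 and~1.5]{Row}.
\begin{itemize}
\item (Kaplansky) A primitive ring satisfying such an identity, of degree~$e$, is a central simple algebra of degree at most~$e/2$.
\item (Razmyslov) For every $n\geq1$ there is a multilinear polynomial $c_n(\xi_1,\dots,\xi_{n^2};\vec\eta)$ over~$\ZZ$, alternating in the~$\xi_i$, whose values on any central simple algebra of degree~$n$ are central and not all zero.
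\end{itemize}

\begin{theorem}\label{T:PI}
Every PI ring is addable.
\end{theorem}

\begin{proof}
By~(W2), the sum of all addable ideals of a ring is addable.
By Theorem~\ref{T:Ext}, the quotient by that sum has no nonzero addable ideal.
It therefore suffices to find a nonzero addable ideal in every nonzero PI ring~$R$.
By~(W2) again, we may assume that the Jacobson radical of~$R$ is zero.
The remaining construction is standard in PI theory.

The ring~$R$ is a subdirect product of central simple algebras of bounded degree.
Let~$n$ be the largest degree that occurs.
Being alternating in~$n^2$ variables, $c_n$ vanishes on the factors of smaller degree.
So its values on~$R$ lie in the center~$Z$, and some value $t=c_n(a_1,\dots,a_{n^2};\vec b)$ is nonzero.
The polynomial
\[
\sum_{i=0}^{n^2}(-1)^ic_n(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_{n^2};\vec\eta)\,\xi_i
\]
is alternating in $n^2+1$ variables, so it vanishes on every factor, and hence on~$R$.
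Substituting an arbitrary element for~$\xi_0$, $a_i$ for~$\xi_i$, and~$\vec b$ for~$\vec\eta$, we see that the ideal~$tR$ is contained in $V=\sum_iZa_i$.

Let $u\in tR$.
Then $uV\subseteq tR\subseteq V$.
The Cayley--Hamilton Theorem for the finitely generated $Z$-module~$V$ gives a monic polynomial~$Q$ over~$Z$ with $Q(u)V=0$.
In particular $Q(u)u=0$, so~$u$ is addable by (W2) and~(W3).
\end{proof}

The following corollary removes the restrictions on~$n$ and on scalar matrices from the additivity statements of \cite[Section~10]{Weh}.

\begin{corollary}
Every subring~$R$ of $\mathrm{M}_n(K)$, with~$K$ commutative, is addable.
In particular, if $\det(1+a)=1+\det a$ for all $a\in R$, then $\det$ is additive on~$R$.
\end{corollary}

\begin{proof}
Such a ring satisfies the standard identity of degree $n^2+1$.
\end{proof}

\begin{theorem}\label{T:Var}
For a variety~$\cV$ of rings, the following are equivalent:
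\begin{enumeratei}
\item All members of~$\cV$ are addable.
\item A single positive primitive formula defines addition from multiplication, successor, and~$0$ in all members of~$\cV$.
\item In each member of~$\cV$, addition is first-order definable, with parameters, from multiplication and successor.
\item There is no prime~$p$ such that $\FF_p\seq{x,y}\in\cV$.
\item $\cV$ satisfies a polynomial identity whose coefficients have greatest common divisor~$1$.
\end{enumeratei}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii).
Apply~(W4) to the generators of the free ring of~$\cV$ on two generators.
Homomorphisms preserve positive primitive formulas, so the resulting formula holds at $(a,b,a+b)$ for all $a$, $b$ in any member of~$\cV$.

(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows from Theorem~\ref{T:Undef}.

(iv)$\Rightarrow$(v).
For each prime~$p$, some identity of~$\cV$ fails in $\FF_p\seq{x,y}$, and so has a coefficient not divisible by~$p$.
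Hence~$\cV$ has finitely many identities $g_1,\dots,g_r$ whose coefficients together generate the unit ideal of~$\ZZ$.
Take the identity $\sum_i\zeta_ig_i$, where the~$\zeta_i$ are new variables.

(v)$\Rightarrow$(i) is Theorem~\ref{T:PI}.
\end{proof}

\section{Weyl algebras and enveloping algebras}\label{S:Weyl}

Theorem~\ref{T:Tame} below gives addable rings that satisfy no polynomial identity.
It rests on the next lemma, which combines a common multiple with the continuant identity used in \cite[Theorem~8.4]{Weh}.

\begin{lemma}\label{L:Ore}
Let~$f$ be a brachymorphism defined on~$R$, and let $a,b,w\in R$.
If $aw\in(a+b)R$, then $f(w)\delta(a,b)=0$.
\end{lemma}

\begin{proof}
Put $z=a+b$ and write $aw=zs$.
Then $(1+wa)(1+wb)=1+wz(1+sb)$.
Denoting images under~$f$ by bars, we get
\[
\bar w\bar a+\bar w\bar b+\bar w\bar a\bar w\bar b=\bar w\bar z+\bar w\bar z\bar s\bar b\,.
\]
The last terms on the two sides agree, since $\bar a\bar w=\bar z\bar s$.
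\end{proof}

\begin{definition}
Let~$R$ be a ring with center~$Z$, and put $\ad_a(v)=va-av$.
An element~$a$ is \emph{tame} if for every $v\in R$ there are $P\in Z[t]$ and $n\in\ZZ$ such that $P(\ad_a)(v)=0$ and such that $P(t)$ and $P(t+n)$ generate the unit ideal of~$Z[t]$.
\end{definition}

If~$\ad_a$ is locally nilpotent, then~$a$ is tame: take $n=1$ and let~$P$ be a power of~$t$.
If~$R$ is an algebra over a field of characteristic zero and~$\ad_a$ is locally finite, then~$a$ is tame as well: take a nonzero annihilating polynomial~$P$ over that field, and an integer~$n$ that is not a difference of two of its roots.

\begin{theorem}\label{T:Tame}
In any ring~$R$, the subring generated by the tame elements is contained in~$\Add R$.
\end{theorem}

\begin{proof}
By~(W2), it suffices to prove that every product $z=a_1\cdots a_r$ of tame elements is addable.
We use induction on~$r$, the case $r=0$ being trivial.
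Fix a brachymorphism~$f$ defined on~$R$ and an element $u\in R$, and put $d=\delta(u,z-u)$.
By~(W1), it is enough to show that $d=0$.
We prove the following statement by descending induction on $j=r,\dots,0$:
\begin{equation}\label{Eq:Desc}
uw\in(a_1+n_1)\cdots(a_j+n_j)R\ \text{ with all }n_i\in\ZZ\quad\Longrightarrow\quad f(w)d=0\,.
\end{equation}
The case $j=0$, $w=1$ will give $d=0$.

For $j=r$, put $z'=(a_1+n_1)\cdots(a_r+n_r)$.
The difference $z'-z$ is an integer combination of shorter products, so it is addable.
Hence $d=\delta(u,z'-u)$, and Lemma~\ref{L:Ore} applies.

Assume~\eqref{Eq:Desc} for some $j\geq1$, and let $uw=(a_1+n_1)\cdots(a_{j-1}+n_{j-1})v$.
Put $a=a_j$, and choose~$P$ and~$n$ witnessing the tameness of~$a$ at~$v$.
For any $m\in\ZZ$ we have $\ad_a=\ad_{a+m}$, whence $\ad_a^k(v)\equiv v(a+m)^k$ modulo $(a+m)R$ for all $k\geq0$.
It follows that $vP(a+m)\in(a+m)R$.
Choose $A,B\in Z[t]$ with $P(t)A(t)+P(t+n)B(t)=1$, and put $c=P(a)A(a)$.
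Then
\[
vc\in aR\quad\text{and}\quad v(1-c)\in(a+n)R\,.
\]
By~\eqref{Eq:Desc}, $f(wc)d=f(w(1-c))d=0$.
Adding these equations and using $f(c)+f(1-c)=1$, we get $f(w)d=0$.
\end{proof}

Item~(1) below answers the question raised after \cite[Theorem~9.2]{Weh}.

\begin{corollary}\label{C:Weyl}
The following rings are addable:
\begin{enumerater}
\item the Weyl algebra $\mathsf{A}_n(K)$, for any $n\geq1$ and any commutative ring~$K$;
\item the enveloping algebra of any finite-dimensional Lie algebra over a field.
\end{enumerater}
\end{corollary}

\begin{proof}
(1) If~$a$ is a scalar or one of the~$2n$ standard generators, then~$\ad_a$ is a derivation whose square kills all of these elements.
So~$\ad_a$ is locally nilpotent, and Theorem~\ref{T:Tame} applies.

(2) For~$a$ in the Lie algebra, $\ad_a$ preserves the finite-dimensional terms of the standard filtration.
In characteristic zero, Theorem~\ref{T:Tame} therefore applies.
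In positive characteristic, the enveloping algebra is a finitely generated module over its center~\cite{Jac52}.
So it satisfies a standard identity, and Theorem~\ref{T:PI} applies.
\end{proof}

\section{Open problems}

Theorem~\ref{T:Var} settles the question for varieties, but not for individual rings.
An observation of Bergman \cite[Remark~5.4]{Weh}, combined with Corollary~\ref{C:Exotic}, shows that some Ore domains are not addable.
We have not been able to decide whether a chain condition suffices.

\begin{problem}
Is every Noetherian ring addable?
\end{problem}

The free algebra in Theorem~\ref{T:NonIso} has infinite rank, and our argument makes essential use of this.

\begin{problem}
Is every ring that is brachy-isomorphic to $\kk\seq{x,y}$ isomorphic to it?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ber}
G.\,M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

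\bibitem{Cohn66}
P.\,M. Cohn, \emph{Some remarks on the invariant basis property}, Topology \textbf{5} (1966), 215--228.

\bibitem{Cohn06}
P.\,M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{GGRW}
I. Gelfand, S. Gelfand, V. Retakh, and R.\,L. Wilson, \emph{Quasideterminants}, Adv. Math. \textbf{193} (2005), 56--141.

\bibitem{Hig}
G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{Jac52}
N. Jacobson, \emph{A note on Lie algebras of characteristic~$p$}, Amer. J. Math. \textbf{74} (1952), 357--359.

\bibitem{Jac75}
N. Jacobson, \emph{PI-Algebras: An Introduction}, Lecture Notes in Math. \textbf{441}, Springer, 1975.

\bibitem{Kom}
H. Komatsu, \emph{On the equational definability of addition in rings}, Math. J. Okayama Univ. \textbf{24} (1982), 133--136.

\bibitem{ML}
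L. Makar-Limanov, \emph{Algebraically closed skew fields}, J. Algebra \textbf{93} (1985), 117--135.

\bibitem{Mar}
W.\,S. Martindale III, \emph{When are multiplicative mappings additive?}, Proc. Amer. Math. Soc. \textbf{21} (1969), 695--698.

\bibitem{MY}
H.\,G. Moore and A. Yaqub, \emph{Equational definability of addition in certain rings}, Pacific J. Math. \textbf{74} (1978), 407--417.

\bibitem{Rob}
J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{Row}
L.\,H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{Weh}
F. Wehrung, \emph{Is addition definable from multiplication and successor?}, arXiv:2405.08364 (2024).

\end{thebibliography}

\end{document}
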